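# Large deviations of the exclusion process with polynomially many clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the cloning algorithm for large deviations of the activity in the symmetric simple exclusion process on a ring of $L$ sites. Brewer, Clark, Bradford and Jack argued that this problem requires a population that is exponentially large in $L$, and an observation time of order $L^2$ or more. We remove both requirements with an explicit guiding function, which has no adjustable parameters and changes only the initial population and the cloning weights. At half filling, we prove that $O(L^3\ln L)$ clones and an observation time $O(L\ln L)$ give the rescaled free energy to any fixed accuracy. This holds on both sides of the dynamical phase transition and at the transition itself. Polynomial bounds hold for every even $L$, every particle number, and every fixed bias towards low activity.

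## 1. Introduction

Rare fluctuations of time-averaged quantities are often studied with the cloning algorithm [1,2]. Many copies (clones) of a system are simulated together, and they are duplicated or discarded so that the population follows the rare event. The method becomes exact for an infinite population. Its usefulness for many-particle systems therefore depends on how the necessary number of clones $n_c$ grows with the system size $L$.

Brewer, Clark, Bradford and Jack [3] examined this question for the activity of the symmetric simple exclusion process (SSEP) on a ring. At a bias $s=\lambda/L^2$, this model has a dynamical phase transition to a clustered state [4,5]. They found numerically that about $10^6$ clones are needed at $L=80$, and that the observation time $t_{\rm obs}$ must be large compared with a relaxation time proportional to $L^2$. They attributed the large population to the poor overlap between the distribution of the clones and that of their ancestors. A Gaussian estimate of this overlap, similar to that of [6], led them to expect that $n_c$ grows exponentially with $L$.

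For a fixed system, the errors of the algorithm are well understood [7,8]. Angeli, Grosskinsky and Johansen [9] proved time-uniform bounds of order $1/n_c$ on the systematic error and $n_c^{-1/2}$ on the random error. Their constants depend on the model, so these bounds leave the dependence on $L$ open. Control forces and guiding functions can greatly improve convergence [10–13], but the evidence is numerical, and the controls are usually fitted or approximate.

The closest rigorous result is due to Bravyi [14], who considered quantum ground states. He analysed a population method under the assumption that some computable function dominates the ground state pointwise, up to a polynomial factor. That function and a suitable starting configuration have to be supplied. Without guidance, population methods can fail even when the spectral gap is only polynomially small [15].

Here we construct such a function for the SSEP, and show that its square can be sampled exactly. The construction is based on the product vectors that underlie Baxter's $Q$-matrix [16,17]. Our main estimate (Theorem 1) is that the square of this function dominates the ancestral distribution up to a factor $O(L^3)$ at half filling, and $O(L^6)$ at any filling. These bounds are uniform for $0<s\le1$. They lead to explicit error bounds for finite populations (Theorem 2). To our knowledge, this is the first proof that a cloning algorithm has polynomial cost throughout the transition studied in [3].

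Section 2 defines the model and the algorithm. Section 3 constructs the guiding function, and Section 4 proves the main estimate. Section 5 derives the requirements on $n_c$ and $t_{\rm obs}$, Section 6 gives the computational cost, and Section 7 concludes.

## 2. Large deviation theory and the cloning algorithm

### 2.1. Model and dynamical observable

Let $L\ge4$ be even and $1\le N\le L-1$. A configuration $\eta\in\{0,1\}^L$ has $N$ particles on a ring. Each particle hops to each empty neighbouring site with rate 1. We write $\eta'\sim\eta$ if the two configurations differ by one hop. The escape rate $r(\eta)\le L$ is the number of such $\eta'$.

The activity $K$ of a trajectory is its number of hops. With $\mathbb E_\eta$ denoting an average over SSEP trajectories of length $t$ started from $\eta$, one has

$$
\mathbb E_\eta\big[e^{-sK}f(\eta(t))\big]=(e^{t\mathcal L_s}f)(\eta),\qquad
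(\mathcal L_sf)(\eta)=e^{-s}\sum_{\eta'\sim\eta}f(\eta')-r(\eta)f(\eta). \tag{1}
$$

The matrix $\mathcal L_s$ is symmetric. By the Perron–Frobenius theorem, its largest eigenvalue $\psi(s)$ is simple and has a positive eigenvector $u$. We take $\|u\|=1$, where $\|f\|^2=\sum_\eta f(\eta)^2$.

The function $\psi$ is the scaled cumulant generating function. It is smooth and convex, and $\psi(s)\le0$ for $s\ge0$. The activity per site is $k(s)=-\psi'(s)/L$. The rescaled quantities studied in [3] are

$$
\phi_L(\lambda)=L\,\psi(\lambda/L^2),\qquad \mathcal K_L(\lambda)=k(\lambda/L^2).
$$

In the middle of a long biased trajectory, configurations have the ancestral distribution $p_{\rm ave}=u^2$.

### 2.2. Cloning algorithm with a guiding function

As in [3], the clones follow a modified dynamics in which every hop has rate $e^{-s}$. We divide $[0,t_{\rm obs}]$ into $M$ intervals of length $\Delta t$, and put $t_\beta=\beta\Delta t$. The bias $e^{-sK}$ is reproduced by giving interval $\beta$ the weight

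$$
\Upsilon^\beta=\exp\Big[-(1-e^{-s})\int_{t_{\beta-1}}^{t_\beta}r(\eta(t))\,dt\Big].
$$

A *guiding function* is a positive function $g$ with $\|g\|=1$. It is used in the way that is standard for importance sampling in population methods [7,14]. First, draw $n_c$ clones independently from the distribution $g^2$. Then repeat the following two stages for $\beta=1,\dots,M$.

1. *Dynamical stage.* Evolve the clones independently for a time $\Delta t$, and give clone $i$ the weight
$$
W_i^\beta=\Upsilon_i^\beta\,\frac{g(\eta^i(t_\beta))}{g(\eta^i(t_{\beta-1}))}.
$$
2. *Cloning stage.* Lay the weights end to end on an interval, and choose $n_c$ points in this interval independently. Each point selects the clone on whose weight it falls.

The points may all be uniform on the whole interval, which is the [iid] method of [3]. Alternatively, point $j$ may be uniform on the $j$th of $n_c$ equal subintervals. This is stratified selection [18], which is the [eq] method of [3] with an independent offset for each point.

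We use only two properties of the selection. Given the weighted population, the new clones are independent, and clone $i$ has on average $n_cW_i^\beta/\sum_jW_j^\beta$ copies. The initial population and weights of [3] correspond to a constant $g$.

### 2.3. Estimating averages

For a function $F$ of the trajectory, let $\widehat F$ be its average over the ancestral trajectories of the $n_c$ final clones. The estimators are

$$
\hat Z_\beta=\prod_{\beta'=1}^{\beta}\Big(\frac1{n_c}\sum_iW_i^{\beta'}\Big),\qquad
\hat\psi=\frac{\ln\hat Z_M}{t_{\rm obs}},\qquad
\hat k=\frac{\widehat K}{Lt_{\rm obs}}.
$$

In conditional expectation, a population average after selection, multiplied by the mean weight, equals the weighted average before selection. On iterating this identity, the ratios of $g$ cancel along each trajectory, and

$$
\mathbb E\big[\hat Z_M\widehat F\,\big]=\sum_\eta g(\eta)\,\mathbb E_\eta\big[e^{-sK}F\,g(\eta(t_{\rm obs}))\big]. \tag{2}
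$$

In particular, for every $\beta$,

$$
\mathbb E\hat Z_\beta=g\cdot e^{t_\beta\mathcal L_s}g\le e^{t_\beta\psi(s)}. \tag{3}
$$

We write $\langle F\rangle_{s,g}$ for the right-hand side of (2) divided by its value at $F=1$. This is the biased ensemble of trajectories, with an extra factor of $g$ at each end.

## 3. A guiding function for the symmetric simple exclusion process

### 3.1. A positive matrix that commutes with the generator

From now on $s>0$, and we define $\gamma>0$ by

$$
\cosh\gamma=e^s .
$$

Let $H_i(\eta)=\eta_1+\dots+\eta_i$. For $\sigma\in\mathbb R^L$, put $\pi_\sigma(\eta)=\exp[\gamma\sum_{i=1}^L\sigma_iH_i(\eta)]$. Sums over $\sigma$ will always run over those $\sigma\in\{-1,1\}^L$ with $\sum_i\sigma_i=0$, and we set $\sigma_0=\sigma_L$. Define

$$
Q(\eta,\eta')=\sum_\sigma\pi_\sigma(\eta)\pi_{-\sigma}(\eta')=\sum_\sigma\exp\Big(\gamma\sum_{i=1}^L\sigma_iX_i\Big),\qquad X_i=H_i(\eta)-H_i(\eta'). \tag{4}
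$$

Note that $X_0=X_L=0$. The matrix $Q$ is symmetric and has positive entries.

The $\pi_\sigma$ are product vectors of the kind introduced by Baxter for the six- and eight-vertex models [16], and the commutation property below comes from that theory. We give a direct proof.

**Lemma 1.** *The matrices $Q$ and $\mathcal L_s$ commute. Moreover $Qu=\Lambda u$, where $\Lambda$ is the operator norm of $Q$, and*

$$
e^{-\gamma}\le u(\eta')/u(\eta)\le e^\gamma\qquad\text{for }\eta'\sim\eta. \tag{5}
$$

*Proof.* A hop from $i$ to $i+1$ multiplies $\pi_\sigma$ by $e^{-\gamma\sigma_i}$. For the hop from $L$ to $1$, this uses $\sum_i\sigma_i=0$. Since $e^{-s}e^{\pm\gamma}-1=\pm\tanh\gamma$, we have

$$
\frac{(\mathcal L_s\pi_\sigma)(\eta)}{\pi_\sigma(\eta)}=\tanh\gamma\sum_i\sigma_i(\eta_{i+1}-\eta_i)=\tanh\gamma\sum_i(\eta_i-\tfrac12)(\sigma_{i-1}-\sigma_i).
$$

Hence

$$
(\mathcal L_sQ-Q\mathcal L_s)(\eta,\eta')=\tanh\gamma\sum_i(\eta_i+\eta_i'-1)\sum_\sigma(\sigma_{i-1}-\sigma_i)\,e^{\gamma\sum_j\sigma_jX_j}.
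$$

If $\eta_i\ne\eta_i'$, the factor $\eta_i+\eta_i'-1$ vanishes. If $\eta_i=\eta'_i$, then $X_{i-1}=X_i$, and exchanging $\sigma_{i-1}$ with $\sigma_i$ shows that the inner sum vanishes. So the matrices commute.

Since $\psi(s)$ is simple, $u$ is an eigenvector of $Q$. Since $u$ is positive, its eigenvalue is the Perron eigenvalue $\Lambda$. Finally, $u=Qu/\Lambda$ is a positive combination of the $\pi_\sigma$, each of which obeys (5). ∎

### 3.2. Choice of guiding function

Let $\bar\eta=1-\eta$. We define two guiding functions:

$$
g_1(\eta)^2=\frac{Q(\eta,\bar\eta)}{T_1}\quad(N=L/2),\qquad\qquad
g_2(\eta)^2=\frac1{T_2}\sum_{\eta'}Q(\eta,\eta')^2\quad(\text{any }N). \tag{6}
$$

Here $T_1$ and $T_2$ are normalisation constants. Section 6 shows that both functions can be evaluated, and their squares sampled, in polynomial time.

**Theorem 1.** *For every $s>0$ and every configuration $\eta$, one has $u(\eta)^2\le\Gamma g(\eta)^2$, where*

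$$
\Gamma=32\,e^{\gamma/2}L^3\ \text{ for }g=g_1,\qquad\qquad \Gamma=64\,e^{\gamma}L^6\ \text{ for }g=g_2. \tag{7}
$$

Since $e^\gamma\le2e^s$, the prefactors are bounded for $s\le1$.

We first reduce the theorem to a comparison of $T_1$ and $T_2$ with $\Lambda$. Applying the Cauchy–Schwarz inequality to $\Lambda u=Qu$ gives

$$
u^2\le(T_2/\Lambda^2)\,g_2^2. \tag{8}
$$

At half filling, consider the matrix

$$
\bar Q(\eta,\eta')=Q(\eta,\bar\eta')=\sum_\sigma e^{-\gamma\sum_ii\sigma_i}\,\pi_\sigma(\eta)\pi_\sigma(\eta').
$$

It is positive semidefinite. Particle–hole symmetry gives $u(\bar\eta)=u(\eta)$, so $\bar Qu=\Lambda u$. The spectral decomposition then gives $\bar Q(\eta,\eta)\ge\Lambda u(\eta)^2$, that is,

$$
u^2\le(T_1/\Lambda)\,g_1^2. \tag{9}
$$

The constants $T_1=\operatorname{Tr}\bar Q$ and $T_2=\operatorname{Tr}Q^2$ are sums over exponentially many eigenvalues. We must show that the largest term accounts for at least an inverse-polynomial fraction of each sum.

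### 3.3. Density profiles and the dynamical phase transition

A *profile* is a measurable, $L$-periodic function $p:\mathbb R\to[0,1]$ with $\int_0^Lp=N$. Write

$$
h(p)=-p\ln p-(1-p)\ln(1-p),\qquad U(x)=\ln(2\cosh\gamma x),
$$

and define

$$
\mathcal F[p]=\int_0^L\big[h(p(v))+U(x(v))\big]dv,\qquad x(v)=\frac N2-\int_v^{v+L/2}p. \tag{10}
$$

The function $U$ is even and convex, with $|U'|\le\gamma$. Also

$$
x(v+L/2)=-x(v),\qquad x'(v)=p(v)-p(v+L/2). \tag{11}
$$

Let $\mathcal F_*=\sup_p\mathcal F[p]$. In Section 4 we prove that

$$
\Lambda\ge\frac{e^{\mathcal F_*}}{4L},\qquad T_1\le8e^{\gamma/2}L^2e^{\mathcal F_*},\qquad T_2\le4e^\gamma L^4e^{2\mathcal F_*}. \tag{12}
$$

Theorem 1 follows from (8), (9) and (12).

The phase transition is visible in $\mathcal F$. Put $\rho=N/L$ and $p(v)=\rho+A\cos(2\pi v/L)$. The term of order $A^2$ in $\mathcal F$ is

$$
\frac{LA^2}4\Big[\frac{\gamma^2L^2}{\pi^2}-\frac1{\rho(1-\rho)}\Big].
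$$

For $s=\lambda/L^2$ one has $\gamma^2L^2\to2\lambda$. The flat profile therefore becomes unstable at $\lambda=\pi^2/[2\rho(1-\rho)]$, which is the known transition point [4,5] and equals $2\pi^2$ at half filling.

Our proof does not need to identify the maximising profile, because $\mathcal F_*$ cancels from (8) and (9). This is why one argument covers both phases and the transition.

## 4. Bounds on the eigenvalue and the traces

### 4.1. Lower bound on the eigenvalue

**Lemma 2.** *Let $n$ be an integer with $0<n<L$. Let $a\in\mathbb R^L$, and let $p\in[0,1]^L$ satisfy $\sum_ip_i=n$. Then*

$$
\sum_{\eta:\ \sum_i\eta_i=n}e^{a\cdot\eta}\ \ge\ (4L)^{-1/2}\exp\Big[a\cdot p+\sum_ih(p_i)\Big].
$$

*Proof.* Choose $z>0$ so that independent Bernoulli variables with odds $ze^{a_i}$ have a sum of mean $n$. When such a sum has an integer mean, that integer is a most probable value [19]. Let $P$ be its probability.

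Adding an independent uniform variable on $[-\frac12,\frac12]$ to the sum gives a density that is bounded by $P$ and has variance at most $L/4+1/12$. Among densities bounded by $P$, the uniform one has the least variance, which is $1/(12P^2)$. Thus $P^2\ge1/(3L+1)\ge1/(4L)$.

The sum in the lemma equals $Pz^{-n}\prod_i(1+ze^{a_i})$. The result follows from $\ln(1+ze^{a_i})\ge h(p_i)+p_i(a_i+\ln z)$. ∎

Now fix a profile $p$ and an offset $\omega\in[0,1]$. Put

$$
p_i=\int_{\omega+i-1}^{\omega+i}p,\qquad \tilde p_i=p_{i+L/2},\qquad x_i=x(\omega+i),\qquad\mu_i=\tanh\gamma x_i.
$$

By (11), $\sum_{i=1}^L\mu_i=0$ and $x_i=x_0+H_i(p)-H_i(\tilde p)$. Applying Lemma 2 to the variables $(1+\sigma_i)/2$ in (4) gives

$$
Q(\eta,\eta')\ge C\,\pi_\mu(\eta)\pi_{-\mu}(\eta'),\qquad C=(4L)^{-1/2}\exp\sum_ih\Big(\frac{1+\mu_i}2\Big).
$$

Therefore $\Lambda\ge C\|\pi_\mu\|\,\|\pi_{-\mu}\|$. Next apply Lemma 2 to $\|\pi_\mu\|^2$ with the densities $p_i$, and to $\|\pi_{-\mu}\|^2$ with the densities $\tilde p_i$. This gives

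$$
\|\pi_\mu\|\,\|\pi_{-\mu}\|\ge(4L)^{-1/2}\exp\sum_i\big[\gamma\mu_ix_i+h(p_i)\big].
$$

Since $h((1+\mu_i)/2)+\gamma\mu_ix_i=U(x_i)$ and $h$ is concave,

$$
\ln(4L\Lambda)\ge\int_0^Lh(p(v))\,dv+\sum_{i=1}^LU(x(\omega+i)).
$$

The average of the right-hand side over $\omega$ is $\mathcal F[p]$. This proves the first bound in (12).

### 4.2. A sum over closed walks

For the upper bounds, we regard $X_0,\dots,X_L$ in (4) as a closed walk. For an integer $\ell\ge2$, define

$$
d_1=d_\ell=\tfrac12,\qquad d_j=1\quad(1<j<\ell).
$$

**Lemma 3.** *Let $\theta_1,\dots,\theta_\ell\ge0$. Consider walks on $\{1,\dots,\ell\}$ with steps $\pm1$, where each step from $j$ has weight $1/(2\cosh\theta_j)$. The walks of any length that start at $1$, visit $\ell$ and end at $1$ have total weight at most $4\exp(-2\sum_jd_j\theta_j)$.*

*Proof.* Let $D$ be diagonal with entries $D_j=2\cosh\theta_j$, let $A$ be the adjacency matrix of $\{1,\dots,\ell\}$, and let $P=D^{-1}A$. Entrywise $P\le A/2$, so the spectral radius of $P$ is less than 1. By Cramer's rule, the walks from $1$ to $\ell$ have total weight

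$$
[(1-P)^{-1}]_{1\ell}=\frac{D_\ell}{\det(D-A)}.
$$

The walks from $\ell$ to $1$ give the same expression with $D_1$ in place of $D_\ell$. Cutting at the first visit to $\ell$, the weight in the lemma is at most $D_1D_\ell/\det(D-A)^2$.

We bound the determinant by an inequality of Golden–Thompson type. A closed walk $j_1,\dots,j_n$ has weight $\prod_iD_{j_i}^{-1}\le n^{-1}\sum_iD_{j_i}^{-n}$. Summing over closed walks and using cyclic symmetry gives, for even $n$,

$$
\operatorname{Tr}P^n\le\sum_jD_j^{-n}(A^n)_{jj}\le\sum_j\binom n{n/2}D_j^{-n}.
$$

The trace vanishes for odd $n$. Hence

$$
-\ln\det(1-P)=\sum_{n\ge1}\frac{\operatorname{Tr}P^n}n\le\sum_j\sum_{m\ge1}\binom{2m}m\frac{D_j^{-2m}}{2m}=\sum_j(\ln D_j-\theta_j).
$$

The last step uses $\sum_{m\ge1}\binom{2m}mz^m/(2m)=\ln[2/(1+\sqrt{1-4z})]$ for $0\le z\le\frac14$.

Thus $\det(D-A)\ge\exp\sum_j\theta_j$. The lemma follows because $D_1D_\ell\le4e^{\theta_1+\theta_\ell}$. ∎

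### 4.3. Reduction to a concave maximisation

Suppose that the walk $X$ of a pair $(\eta,\eta')$ visits $\ell$ levels. It has at least $\ell-1$ upward steps, so $\ell-1\le\min(N,L-N)\le L/2$. Let $c$ be the midpoint of its range. Measured from $c$, the levels are at heights $c_j=j-(\ell+1)/2$.

Since $\sum_i\sigma_i=0$, we may replace $X_i$ by $X_i-c$ in (4). Dropping the constraint on $\sigma$ then gives

$$
Q(\eta,\eta')\le\exp\sum_{i=0}^{L-1}U(X_i-c). \tag{13}
$$

Let $T_1^{(\ell)}$ and $T_2^{(\ell)}$ be the contributions to $T_1$ and $T_2$ from walks with $\ell$ levels. The case $\ell=1$ means $\eta=\eta'$. So $T_1^{(1)}=0$, and comparison with the flat profile gives

$$
T_2^{(1)}\le\binom LN4^L\le e^{2\mathcal F_*}. \tag{14}
$$

Let $\ell\ge2$. The right-hand side of (13) is invariant under rotations of the ring. At the cost of a factor $L$, we may therefore restrict to pairs whose last step goes down to the lowest level.

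**Any filling.** Give each particle of $\eta$ and of $\eta'$ a weight $a>0$, and each hole a weight $b>0$. Call $(a,b)$ *admissible* if $(a+b)e^{U(c_j)}\le1$ for all $j$. In that case define $\theta_j\ge0$ by

$$
e^{-2U(c_j)}=a^2+b^2+2ab\cosh\theta_j.
$$

Including the square of (13), a step $\pm1$ from level $j$ has weight $ab\,e^{2U(c_j)}$. The two kinds of zero step have combined weight $(a^2+b^2)e^{2U(c_j)}$. A step $\pm1$ preceded by any number of zero steps thus has total weight

$$
\frac{ab\,e^{2U(c_j)}}{1-(a^2+b^2)e^{2U(c_j)}}=\frac1{2\cosh\theta_j}.
$$

Dropping the constraints on the length and the particle numbers, Lemma 3 gives

$$
a^{2N}b^{2(L-N)}\,T_2^{(\ell)}\le4L\exp\Big(-2\sum_jd_j\theta_j\Big). \tag{15}
$$

We optimise this bound by duality. For $m,y\ge0$, let $S(m,y)=(m+y)\,h\big(m/(m+y)\big)$, with $S(0,0)=0$. Define

$$
V_j(m,y)=S(m+d_j,y)+S(m,y+d_j)+2(m+y+d_j)U(c_j).
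$$

Let $\Phi_\ell$ be the maximum of $\sum_jV_j(m_j,y_j)$ over $m_j,y_j\ge0$, subject to

$$
\sum_j(2m_j+d_j)=N,\qquad\sum_j(2y_j+d_j)=L-N. \tag{16}
$$

These constraints can be met because $\sum_jd_j=\ell-1$.

The $V_j$ are concave and continuous, and (16) bounds all the variables. The maximum is therefore a concave, upper semicontinuous function of the two right-hand sides of (16). By the Fenchel–Moreau theorem it equals its double Legendre transform:

$$
\Phi_\ell=\inf_{a,b>0}\Big\{-N\ln a-(L-N)\ln b+\sum_j\sup_{m,y\ge0}\big[V_j(m,y)+(2m+d_j)\ln a+(2y+d_j)\ln b\big]\Big\}. \tag{17}
$$

For $\theta>0$, evaluate the square bracket at $m=\tau p_-$ and $y=\tau(1-p_+)$, where

$$
p_\pm=\frac{ae^{\pm\theta}}{b+ae^{\pm\theta}},\qquad\tau=\frac{d_j}{p_+-p_-}.
$$

The two entropy terms in $V_j$ are then $\tau h(p_+)$ and $\tau h(p_-)$. Since

$$
h(p_\pm)+p_\pm\ln a+(1-p_\pm)\ln b=\ln(b+ae^{\pm\theta})\mp\theta p_\pm,
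$$

the bracket equals

$$
\tau\ln\big[e^{2U(c_j)}(a^2+b^2+2ab\cosh\theta)\big]-d_j\theta. \tag{18}
$$

If $(a,b)$ is not admissible, then for some $j$ this tends to $+\infty$ as $\theta\to0$. If $(a,b)$ is admissible, the logarithm is positive for $\theta>\theta_j$, so the supremum in (17) is at least $-d_j\theta_j$. Comparing (15) with (17), we obtain

$$
T_2^{(\ell)}\le4L\,e^{2\Phi_\ell}. \tag{19}
$$

**Half filling.** The walks that contribute to $T_1$ have $\eta'=\bar\eta$, so they have no zero steps. Give each step a weight $a$. Call $a$ admissible if $2ae^{U(c_j)}\le1$ for all $j$, and in that case define $\theta_j\ge0$ by $ae^{U(c_j)}=1/(2\cosh\theta_j)$. Lemma 3 gives

$$
a^L\,T_1^{(\ell)}\le4L\exp\Big(-2\sum_jd_j\theta_j\Big).
$$

Let $\bar\Phi_\ell$ be the maximum defined above, restricted to $m_j=y_j$. By the same duality, it obeys (17) with $b=a$ and $y=m$. When $b=a$ our test point has $y=m$, and (18) becomes

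$$
2\tau\ln\big[2ae^{U(c_j)}\cosh(\theta/2)\big]-d_j\theta.
$$

If $a$ is not admissible, this is again unbounded for some $j$. Otherwise, letting $\theta$ decrease to $2\theta_j$ shows that the supremum is at least $-2d_j\theta_j$. Hence

$$
T_1^{(\ell)}\le4L\,e^{\bar\Phi_\ell}. \tag{20}
$$

### 4.4. Construction of a density profile

Take any $m_j,y_j\ge0$ that satisfy (16), and put $\tau_j=m_j+y_j+d_j$. Then $\sum_j\tau_j=L/2$. Divide $[0,L/2)$ into consecutive intervals $I_j$ of lengths $\tau_j$, and define the pair $\big(p(v),\,p(v+L/2)\big)$ as follows.

- For $1<j<\ell$, it equals $\big((m_j+1)/\tau_j,\ m_j/\tau_j\big)$ on $I_j$.
- It equals $(1,0)$ on the final piece of $I_1$ of length $\frac12$, and on the initial piece of $I_\ell$ of length $\frac12$.
- On the rest of $I_j$, for $j=1$ and $j=\ell$, both entries equal $m_j/(m_j+y_j)$.

By (16), this defines a profile, and $x(0)=-\frac12\sum_jd_j=c_1$. By (11),

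$$
\mathcal F[p]=\int_0^{L/2}\big[h(p(v))+h(p(v+L/2))+2U(x(v))\big]dv.
$$

On an interior interval $I_j$, the function $x$ moves linearly from $c_j-\frac12$ to $c_j+\frac12$. Since $U$ is convex, this interval contributes at least $V_j(m_j,y_j)$.

On an end interval, $x=c_j$ except on the piece of length $\frac12$, where it moves at unit speed. Since $|U'|\le\gamma$, this interval contributes at least $V_j(m_j,y_j)-E_j-\gamma/4$. Here $E_j$ is the loss of entropy. Omitting the index on $m_j$ and $y_j$, it is

$$
E_j=S(m+\tfrac12,y)+S(m,y+\tfrac12)-2S(m,y)=\int_0^{1/2}\ln\frac{(m+y+w)^2}{(m+w)(y+w)}\,dw.
$$

Since $(m+w)(y+w)\ge w(m+y+w)$, the integrand is at most $\ln(\tau_j/w)$. So $E_j\le\frac12\ln(2e\tau_j)$. If $m=y$, the integrand is at most $\ln4$, so $E_j\le\ln2$. Using $\tau_1\tau_\ell\le L^2/16$, we obtain

$$
\Phi_\ell\le\mathcal F_*+\frac\gamma2+\ln\frac{eL}2,\qquad\bar\Phi_\ell\le\mathcal F_*+\frac\gamma2+\ln4.
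$$

There are at most $L/2$ values of $\ell\ge2$. Summing (14), (19) and (20) gives

$$
T_1\le8e^{\gamma/2}L^2e^{\mathcal F_*},\qquad T_2\le\big(1+\tfrac12e^{2+\gamma}L^4\big)e^{2\mathcal F_*}\le4e^\gamma L^4e^{2\mathcal F_*}.
$$

This completes the proof of (12), and hence of Theorem 1. ∎

## 5. Dependence of the errors on the parameters of the algorithm

### 5.1. Convergence with respect to the population size

**Theorem 2.** *Let $s>0$ and $0<\delta<1$. Suppose that $u^2\le\Gamma g^2$, as in Theorem 1, and run the algorithm of Section 2.2 with*

$$
\Delta t\le\frac1{2L(e^s-1)},\qquad n_c\ge\frac{21\,\Gamma M}\delta. \tag{21}
$$

*Write $B=\ln(2\Gamma/\delta)$. Then the following statements hold.*

*(a) With probability at least $1-2\delta$, one has $|\hat\psi-\psi(s)|\le B/t_{\rm obs}$.*

*(b) For each $\zeta>0$, with probability at least $1-3\delta$,*

$$
k(s+\zeta)-\frac B{\zeta Lt_{\rm obs}}\le\hat k\le k(s-\zeta)+\frac B{\zeta Lt_{\rm obs}}.
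$$

*(c) There is an event $\mathcal G$ of probability at least $1-\delta$ such that $\mathbb E[\mathbf 1_{\mathcal G}\widehat F]\le2\Gamma\langle F\rangle_{s,g}$ for every trajectory function $F\ge0$.*

The proof is a second-moment argument, as in Bravyi's analysis of a variable population [14]. We adapt it to a fixed population by stopping a martingale. It requires no bound on the spectral gap.

*Proof.* Write $\psi=\psi(s)$.

**One dynamical stage.** For a clone that starts from $\eta$, define

$$
\xi=e^{-\psi\Delta t}\,\Upsilon\,\frac{u(\eta(\Delta t))}{u(\eta)}.
$$

Since $\mathcal L_su=\psi u$, its mean is 1. Averages with weight $\Upsilon^2$ are generated by $\mathcal M=\mathcal L_s-(1-e^{-s})r$.

Put $\varrho=u(\eta')/u(\eta)$. The eigenvalue equation reads $e^{-s}\sum_{\eta'\sim\eta}\varrho=\psi+r$, and $\psi+r\le L$. From (5) we have $\varrho+\varrho^{-1}\le2e^s$. Therefore

$$
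\frac{(\mathcal M-2\psi)u^2}{u^2}=e^{-s}\sum_{\eta'\sim\eta}(\varrho-1)^2\le2(e^s-1)\,e^{-s}\sum_{\eta'\sim\eta}\varrho\le2L(e^s-1).
$$

The matrix $e^{t\mathcal M}$ has non-negative entries, so $\mathbb E\xi^2\le\exp[2L(e^s-1)\Delta t]\le e$. Thus $\operatorname{Var}\xi\le e-1$.

**A martingale.** Let $q=u/g$, so that $q\le\sqrt\Gamma$. Let $z_\beta=e^{-\psi t_\beta}\hat Z_\beta$, with $z_0=1$. By (3), $\mathbb Ez_\beta\le1$.

Write $q_i^\beta$ for the value of $q$ on clone $i$ after the $\beta$th cloning stage, where $\beta=0$ refers to the initial population. Write $\xi_i^\beta$ for the value of $\xi$ for clone $i$ in the $\beta$th dynamical stage. Define

$$
Y_\beta=\frac{z_\beta}{n_c}\sum_iq_i^\beta,\qquad
Y'_\beta=\frac{z_{\beta-1}}{n_c}\sum_iq_i^{\beta-1}\xi_i^\beta=z_\beta\,\frac{\sum_iW_i^\beta\,q(\eta^i(t_\beta))}{\sum_iW_i^\beta}.
$$

The last expression refers to the clones before selection. The two expressions for $Y_\beta'$ show that $Y_0,Y_1',Y_1,\dots,Y_M',Y_M$ is a martingale. Its mean is

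$$
\nu=\sum_\eta g(\eta)u(\eta)\ge\Gamma^{-1/2},
$$

and $\operatorname{Var}Y_0\le n_c^{-1}\sum_\eta g^2q^2=1/n_c$.

Within each stage the clones are conditionally independent. Using $q^2\le\sqrt\Gamma\,q$, we find

$$
\operatorname{Var}(Y'_\beta\mid\text{past})\le\frac{(e-1)\sqrt\Gamma}{n_c}\,z_{\beta-1}Y_{\beta-1},\qquad
\operatorname{Var}(Y_\beta\mid\text{past})\le\frac{\sqrt\Gamma}{n_c}\,z_\beta Y'_\beta.
$$

Stop the martingale when it first leaves $[\nu/2,3\nu/2]$, and let $\mathcal G$ be the event that this never happens. Before stopping, its value is at most $3\nu/2$. Since $\mathbb Ez_\beta\le1$, the final value of the stopped martingale has variance at most

$$
\frac1{n_c}+\frac{3e\nu\sqrt\Gamma\,M}{2n_c}.
$$

Chebyshev's inequality gives

$$
1-\mathbb P(\mathcal G)\le\frac4{n_c\nu^2}+\frac{6e\sqrt\Gamma\,M}{n_c\nu}\le\frac{(4+6eM)\Gamma}{n_c}\le\delta.
$$

On $\mathcal G$ we have $\sqrt\Gamma\,z_M\ge Y_M\ge\nu/2$, and hence

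$$
\hat Z_M\ge\frac{e^{\psi t_{\rm obs}}}{2\Gamma}. \tag{22}
$$

**The estimators.** By (3) and Markov's inequality, $\hat Z_M\le e^{\psi t_{\rm obs}}/\delta$ with probability at least $1-\delta$. Together with (22), this proves (a). Part (c) follows from (2), (3) and (22).

For (b), take $F=e^{\mp\zeta K}$ in (2). The right-hand side is then at most $e^{t_{\rm obs}\psi(s\pm\zeta)}$. Jensen's inequality gives $\widehat F\ge e^{\mp\zeta\widehat K}$. Now use Markov's inequality and (22). On $\mathcal G$, and outside one further event of probability at most $\delta$ for each sign,

$$
\mp\zeta L\hat k\le\psi(s\pm\zeta)-\psi(s)+B/t_{\rm obs}.
$$

By convexity, $\psi(s\pm\zeta)-\psi(s)\le\mp\zeta Lk(s\pm\zeta)$. This proves (b). ∎

Part (c) concerns the sampled trajectories themselves. If a set of trajectories has probability much smaller than $1/\Gamma$ in the ensemble $\langle\cdot\rangle_{s,g}$, then it is also rare among the ancestral lines.

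### 5.2. Observation time and scaling at the phase transition

We now apply these bounds in the regime studied in [3].

**Corollary.** *Let $s=\lambda/L^2$ with $0<\lambda\le L^2$, let $\varepsilon>0$, and let $0<\delta<\frac14$. Take $g$ and $\Gamma$ from Theorem 1, put $B=\ln(2\Gamma/\delta)$, and choose*

$$
t_{\rm obs}=\frac{LB}\varepsilon,\qquad M=\Big\lceil\frac{4\lambda B}\varepsilon\Big\rceil,\qquad n_c=\Big\lceil\frac{21\,\Gamma M}\delta\Big\rceil.
$$

*Then, with probability at least $1-4\delta$,*

$$
|L\hat\psi-\phi_L(\lambda)|\le\varepsilon,\qquad
\mathcal K_L(\lambda+\sqrt\varepsilon)-\sqrt\varepsilon\ \le\ \hat k\ \le\ \mathcal K_L(\lambda-\sqrt\varepsilon)+\sqrt\varepsilon.
$$

*Proof.* We have $\Delta t\le L/(4\lambda)$, and $e^s-1\le2s$ for $0<s\le1$, so (21) holds. Take $\zeta=\sqrt\varepsilon/L^2$ in Theorem 2. Parts (a) and (b) share the event $\mathcal G$, so there are four exceptional events in total. ∎

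At fixed $\lambda$ and $\delta$, and for $\varepsilon\le1$, the requirements compare as follows.

| Method | Number of clones | Observation time |
|---|---|---|
| Unguided, estimates of [3] | exponential in $L$ | order $L^2$ or more |
| Guide $g_1$, half filling | $O(\varepsilon^{-1}L^3\ln L)$ | $O(\varepsilon^{-1}L\ln L)$ |
| Guide $g_2$, any filling | $O(\varepsilon^{-1}L^6\ln L)$ | $O(\varepsilon^{-1}L\ln L)$ |

The errors are measured against the exact functions for the finite system. Taking $\varepsilon$ to be an inverse power of $L$ therefore resolves finite-size corrections at polynomial cost. If $\mathcal K_L$ converges to a continuous function, as predicted in [5], then monotonicity of $\mathcal K_L$ shows that $\hat k$ converges to that function in probability as $L\to\infty$ and $\varepsilon,\delta\to0$.

The observation time can be shorter than the diffusive time because the guide controls the transients at the two ends of the trajectory. Indeed, $g\cdot u\ge\Gamma^{-1/2}$ implies that

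$$
\Gamma^{-1}\le e^{-t\psi(s)}\,g\cdot e^{t\mathcal L_s}g\le1
$$

for all $t\ge0$. The transients thus change the logarithm of the partition function by only $O(\ln L)$.

## 6. Computation

We count operations on real numbers, and draws of random numbers, as having unit cost.

### 6.1. Evaluation of the guiding function

Only ratios of $g$ enter the weights. At half filling, $T_1g_1(\eta)^2$ is the coefficient of $z^0$ in

$$
\prod_{i=1}^L\big(ze^{\gamma X_i}+z^{-1}e^{-\gamma X_i}\big),\qquad X_i=\sum_{j\le i}(2\eta_j-1).
$$

Multiplying out the factors in turn takes $O(L^2)$ operations, all on positive numbers.

For general $N$, $T_2g_2(\eta)^2$ is a sum over three sequences $\eta',\sigma,\sigma'$. The summand is a product over sites, and both its factors and the constraints are determined by the three running sums and their increments. A transfer-matrix recursion with $O(L^3)$ states per site evaluates it in $O(L^4)$ operations.

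Each evaluation involves a single clone. It therefore adds no communication to the parallel implementation of [3].

### 6.2. Initial population

The distribution $g_1^2$ is the marginal on $\eta$ of the weight $\exp(\gamma\sum_i\sigma_iX_i)$ on pairs $(\eta,\sigma)$. For each site and each value of the two running sums, tabulate the total weight of all valid completions. Working backwards from site $L$, this takes $O(L^3)$ operations. An exact sample is then drawn site by site in $O(L)$ operations. For $g_2^2$ there are four running sums, and the table takes $O(L^5)$ operations.

These tables also give $T_1$ and $T_2$. At half filling, $T_2=\operatorname{Tr}\bar Q^2\le\Lambda T_1$, so (9) shows that $\Gamma=T_1^2/T_2$ is also a valid choice in Theorem 2. This number can be computed before a run, and used whenever it is smaller than (7).

### 6.3. Total cost

At half filling and fixed $\lambda$, each clone makes $O(L\Delta t)=O(L^2)$ hops per interval on average. This is the same order as one evaluation of $g_1$. For fixed $\delta$, the expected total cost of the computation in the Corollary is

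$$
O(n_cML^2)=O(\varepsilon^{-2}L^5\ln^2L).
$$

For any $N$ and any $0<s\le1$, the cost is bounded by a fixed polynomial in $L$, $1/\varepsilon$ and $1/\delta$.

## 7. Conclusion

We have shown that the exponential population anticipated in [3] can be avoided for the SSEP biased to low activity. With the guiding function (6), the cloning algorithm has explicit error bounds and polynomial cost in the homogeneous phase, at the transition, and deep in the clustered phase. No optimal profile or control force has to be computed.

The bounds are statements about scaling. At $L=80$, the constants in (7) and (21) ask for more clones than were found sufficient in [3], and we have not tested the guided algorithm numerically. The exponential growth for the unguided algorithm is the estimate of [3], which we have not proved. Our guarantee for the activity allows a shift of the bias, which can be made polynomially small. The analysis does not cover odd $L$, negative $s$, or selection with a single common offset.

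Theorem 1 relies on the integrability of the SSEP. Lemma 1 and the bound (8) suggest a route for other models: a symmetric matrix with positive entries that commutes with the tilted generator provides a guiding function through the norms of its rows. It would be interesting to know which other integrable processes have such a matrix with a comparably large leading eigenvalue.
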